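\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sv}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Maxwell-Stefan mixtures with slow pressure growth]{Global weak solutions for ideal gas mixtures with Maxwell-Stefan diffusion and pressure exponent $\gamma>9/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Druet's theory of weak solutions for the Maxwell-Stefan Navier-Stokes equations of an isothermal ideal mixture requires the pressure to grow like a power $\gamma>3$ of the density, and it leaves the expected range $\gamma>3/2$ open. We prove global existence in bounded Lipschitz domains for all $\gamma>9/8$. This is the threshold recently reached by Liu and Zhang for a single fluid in the whole space. The friction coefficients are subject to a two-sided bound on the mobility which is weaker than the bounds underlying the earlier proof. If $\gamma<2$, we also ask that the pure constituents have comparable densities and non-vanishing sound speeds at high pressure. The initial data need only have finite energy. The Maxwell-Stefan equations hold almost everywhere outside the vacuum, also where some species are absent. The solutions satisfy an energy inequality, and they coincide with a strong solution as long as one exists.
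\end{abstract}

\maketitle

\section{Introduction: The flow equations of an isothermal ideal mixture with Maxwell-Stefan diffusion}

We study a viscous compressible fluid made of $N\ge2$ species at constant temperature. The partial mass densities $\rho=(\rho_1,\ldots,\rho_N)$ and the barycentric velocity $v$ evolve according to
\begin{align}
\partial_t\rho_i+\divv(\rho_i v+J^i)&=0\qquad(i=1,\ldots,N),\label{mass}\\
\partial_t(\varrho v)+\divv(\varrho v\otimes v-\Sv(\nabla v))+\nabla p&=\textstyle\sum_i\rho_i b^i .\label{mom}
\end{align}
Here $\varrho=\sum_i\rho_i$, the $b^i$ are given body forces, and $\Sv(\nabla v)=\nu_1(\nabla v+\nabla v^{\sf T})+\nu_2\divv v\,I$ with constants $\nu_1>0$ and $\nu:=2\nu_1+\nu_2>0$. With the molecular masses $m_i>0$, we form the number density $\hat n=\sum_i\rho_i/m_i$, the number fractions $x_i=\rho_i/(m_i\hat n)$ and the mass fractions $y_i=\rho_i/\varrho$. The diffusion fluxes sum to zero and solve the Maxwell-Stefan equations
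\begin{equation}\label{MS}
\sum_{k\ne i}f_{i,k}\,(y_kJ^i-y_iJ^k)=-\rho_i\sum_k y_k\,\big(\nabla(\mu_i-\mu_k)-b^i+b^k\big),
\end{equation}
with friction coefficients $f_{i,k}=f_{k,i}$ that depend on the pressure and the number fractions. The mixture is ideal: given the Gibbs energies $g_i$ of the pure constituents, the pressure $p=\hat p(\rho)$, the chemical potentials and the free energy are determined by
\begin{equation}\label{thermo}
\sum_i\rho_i\,g_i'(p)=1,\qquad \mu_i=g_i(p)+\frac{\ln x_i}{m_i},\qquad h(\rho)=\rho\cdot\mu-p .
\end{equation}
This is the model of \cite{D}, in units where the Boltzmann constant times the temperature equals one.

\textbf{The initial-boundary-value problem.} Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal $\mathrm n$. Set $Q_t=\Omega\times]0,t[$ and $Q=Q_T$. We call $(P)$ the system \eqref{mass}--\eqref{thermo} in $Q$ together with
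\[
\rho(0)=\rho^0,\quad(\varrho v)(0)=\varrho^0v^0\quad\text{in }\Omega,\qquad v=0,\quad J^i\cdot\mathrm n=0\quad\text{on }\partial\Omega\times]0,T[ .
\]

\textbf{Some notations.} We write $\R^N_+=]0,\infty[^N$, $1^N=(1,\ldots,1)$, and $\Sigma$ for the closed simplex $\{z\in\overline{\R^N_+}:\sum_iz_i=1\}$. For a space $X$ of functions of position, $L^rX$ means $L^r(0,T;X)$, and $C_wX$ is the space of weakly continuous maps $[0,T]\to X$. Sobolev spaces of fractional or negative order are taken over $\R^3$. The relation $A\asymp B$ means that $A/B$ lies between two positive constants. We fix a standard even mollifier $\omega_r$ on $\R^3$. The subscript $n$ always numbers the terms of a sequence.

\section{The main result}

\subsection{State of the art}

The mathematical theory of multicomponent flows goes back to Giovangigli \cite{G}. For Maxwell-Stefan diffusion without convection, global weak solutions were constructed in \cite{JS}, and weak-strong uniqueness was proved in \cite{HJT}. Incompressible flows are treated in \cite{CJ,MT}. For compressible mixtures, \cite{MPZ} uses density-dependent viscosities and a pressure that is singular at vacuum, \cite{BJPZ} deals with steady flows, and \cite{MNS} replaces \eqref{mom} by a Stokes equation. Dreyer, Druet, Gajewski and Guhlke \cite{DDGG} treat constant viscosities and pressure exponents $\gamma>3/2$. Their mobility matrix is uniformly positive on $\{1^N\}^\perp$, which excludes \eqref{MS} when a species becomes dilute.

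The closest result is due to Druet \cite[Theorem 2]{D}. It concerns $(P)$ with $\gamma>3$ and with initial partial densities that are bounded above and away from zero. The extension to $\gamma>3/2$ is stated there as an expectation \cite[Remark 3]{D}.

For a single fluid, the classical ranges are $\gamma\ge9/5$ \cite{L} and $\gamma>3/2$ \cite{FNP}. Two recent preprints go further: Hong, Peng and Zhu \cite{HPZ} reach $\gamma>4/3$ on the torus, and Liu and Zhang \cite{LZ} reach $\gamma>9/8$ in $\R^3$. In these works the pressure is a function of $\varrho$ alone. Our aim is to solve $(P)$ for $\gamma>9/8$. This range contains the exponents $5/3$, $7/5$ and $4/3$, none of which is admitted in \cite{D}.

\subsection{The growth conditions}

For the Gibbs energies we adopt the assumptions of \cite{D}:
\begin{enumerate}
\item[(A1)] $g_i\in C^2(]0,\infty[)$;
\item[(A2)] $g_i'>0$ and $g_i''<0$;
\item[(A3)] $g_i'(p)\to\infty$ as $p\to0$, and $g_i'(p)\to0$ as $p\to\infty$;
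\item[(A4)] $p\,g_i'(p)\asymp1$ for small $p$;
\item[(A5)] $\beta\,p\,g_i'(p)\le g_i(p)\le\alpha_i\,p\,g_i'(p)$ for large $p$, where $\alpha_i\ge\beta>1$.
\end{enumerate}
We put $\alpha=\max_i\alpha_i$ and $\gamma=\alpha/(\alpha-1)$. Only in the case $\gamma<2$ do we need
\begin{enumerate}
\item[(A6)] $g_i'(p)\le C g_k'(p)$ and $|g_i''(p)|\le C g_i'(p)^2$ for all $i,k$ and all large $p$.
\end{enumerate}
The density of the $i$th pure constituent is $1/g_i'$, and its squared sound speed is $(g_i')^2/|g_i''|$. Thus (A6) says that, at high pressure, these densities are comparable and the sound speeds stay away from zero.

As in \cite{D}, the $f_{i,k}$ are always assumed continuous and positive on $]0,\infty[\times\Sigma$. For $\rho\in\overline{\R^N_+}\setminus\{0\}$, the \emph{mobility matrix} $M(\rho)$ maps $\xi\in\R^N$ to the unique $j\in\{1^N\}^\perp$ with
\begin{equation}\label{defM}
\sum_{k\neq i}f_{i,k}\,(y_kj_i-y_ij_k)=\rho_i\,(\xi_i-y\cdot\xi),\qquad i=1,\ldots,N
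\end{equation}
(see Lemma \ref{mobility}). For the same $\rho$ we define $z=\hat z(\rho)\in\Sigma$ and positive numbers $F_i(\rho)$ by
\begin{equation}\label{defz}
z_i=x_i\,e^{m_i(g_i(p)-\lambda)},\qquad F_i=\hat n\,e^{m_i(\lambda-g_i(p))},
\end{equation}
where $\lambda\in[\min_ig_i(p),\max_ig_i(p)]$ is the unique number for which $\sum_iz_i=1$. These functions of $\rho\ne0$ are continuous, and
\begin{equation}\label{muz}
\mu_i=\lambda+\frac{\ln z_i}{m_i},\qquad\rho_i=m_iF_iz_i .
\end{equation}
Our asymptotic condition on the friction coefficients is the following.
\begin{enumerate}
\item[(M)] There are $C>0$ and $0\le\kappa<1$ such that, for all $\rho\in\R^N_+$ and $\xi\in\R^N$,
\[
\frac1{C(1+p)}\sum_{i<k}z_i^2z_k^2\,(\xi_i-\xi_k)^2\le M(\rho)\xi\cdot\xi\le C(1+p)^\kappa|\xi|^2 .
\]
\end{enumerate}
By Lemma \ref{mobility}, (M) holds if there are positive functions $A_i(\rho)$ with
\begin{equation}\label{suff}
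f_{i,k}\asymp\frac{A_iA_k}{A\cdot y},\qquad\frac{\rho_i}{C(1+p)^{\kappa}}\le A_i\le C(1+p)F_i .
\end{equation}
The $A_i$ may be chosen separately in different pressure ranges, and $A_i=1$ is admissible on every compact range. Three choices deserve mention.
\begin{enumerate}[(a)]
\item $A_i=F_i$ is always admissible. At low pressure this is condition (B3) of \cite{D}. Indeed, the variable $w$ of \cite{D} is the state at a fixed reference pressure with $\hat z(w)=z$, so that $w_i\asymp z_i$ and $\rho_i/w_i\asymp F_i$.
\item $A_i=1$ at high pressure is condition (B4) of \cite{D}. It is admissible, with $\kappa=1/\gamma$, if the $pF_i$ stay away from zero for large $p$.
\item If the differences $g_i-g_k$ are bounded, then $F_i\asymp\varrho$. We may then take $f_{i,k}\asymp\varrho$, or $f_{i,k}\asymp p$, at all pressures. These laws are excluded by (B4). An example satisfying (A1)--(A6) is $g_i=\ln p+p^{2/7}+\theta_i\,p/(1+p)$ with arbitrary $\theta_i\ge0$. Here $p\asymp\varrho^{7/5}$ at high density.
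\end{enumerate}

\begin{remark}\label{gap}
The proof in \cite{D} rests on the inequality
\begin{equation}\label{Druet}
M(\rho)\xi\cdot\xi\ge c\sum_iz_i\,(\xi_i-y\cdot\xi)^2\quad\text{for all }\rho\in\R^N_+ .
\end{equation}
Whenever \eqref{Druet} holds, (B3) and (B4) imply (M). At high pressure, \eqref{Druet} is deduced in \cite[Remark 10]{D} from a positive lower bound for the $F_i$. Such a bound does not follow from (A1)--(A5). For example, let $N=2$, $m_1=m_2=1$, and let $f_{1,2}=1$, $g_1=2g_2=2p^{1/\alpha}$ for large $p$. At $z=(\frac12,\frac12)$ we find $M_{1,1}=\varrho y_1y_2\le\varrho\exp(-p^{1/\alpha})\to0$ as $p\to\infty$, so \eqref{Druet} fails. Our theorem covers all data of \cite{D} for which \eqref{Druet} is true. It makes no claim about this example, nor about friction coefficients that stay away from zero as $p\to0$.
\end{remark}

\subsection{Main result}

Throughout, $b\in L^\infty(Q;\R^{N\times3})$. We use \eqref{muz} to give a meaning to the driving forces.

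\begin{definition}\label{state}
A \emph{diffusion state} consists of a measurable $\rho:Q\to\overline{\R^N_+}$, a map $z\in L^1W^{1,1}(\Omega)$ with values in $\Sigma$, and $J\in L^1(Q;\R^{N\times3})$ with $\sum_iJ^i=0$, such that almost everywhere in $\{\varrho>0\}$
\begin{equation}\label{MSweak}
z=\hat z(\rho),\qquad J=-M(\rho)\zeta,\qquad\text{where }\zeta^i:=\frac{\nabla z_i}{m_iz_i}-b^i .
\end{equation}
The quotient is read as zero where $z_i=0$. With the constant $c_0>0$ of Lemma \ref{bounds}, the \emph{dissipation} of the state is
\[
\D=M(\rho)\zeta:\zeta\ \text{ in }\{\varrho>0\},\qquad\D=\big(c_0|J|^2+c_0|\nabla z|^2-1\big)_+\ \text{ in }\{\varrho=0\}.
\]
\end{definition}

Where all species are present, \eqref{MSweak} is \eqref{MS}. Elsewhere in $\{\varrho>0\}$, it says that the fluxes of the absent species vanish, as in \cite{D}, and also that the remaining species obey their own Maxwell-Stefan system. The regularity of $z$ takes the place of the condition on truncated chemical potentials in \cite{D}.

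\begin{definition}\label{weak}
A \emph{weak solution} to $(P)$ is a diffusion state $(\rho,z,J)$ together with $v\in L^2H^1_0(\Omega)$, such that the following holds with $p=\hat p(\rho)$.
\begin{enumerate}[(i)]
\item $p$ and $\varrho|v|^2$ belong to $L^\infty L^1$. The fields $\rho\in C_wL^\gamma$ and $\varrho v\in C_wL^{2\gamma/(\gamma+1)}$ attain the initial data.
\item \eqref{mom} holds in the sense of distributions in $Q$, and for all $\psi\in C^1_c(\R^3\times]0,T[)$ and all $i$,
\[
\int_Q\rho_i\,\partial_t\psi+(\rho_iv+J^i)\cdot\nabla\psi=0 .
\]
\item With $E=\int_\Omega\frac12\varrho|v|^2+h(\rho)$, and $E^0$ the energy of the initial data, for almost all $t$
\begin{equation}\label{energy}
E(t)+\int_{Q_t}\Sv(\nabla v):\nabla v+\D\le E^0+\int_{Q_t}\sum_i(\rho_iv+J^i)\cdot b^i .
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}\label{MAIN}
Assume {\rm(A1)--(A5)} with $\max_i\alpha_i<9$, that is, $\gamma>9/8$. Assume {\rm(M)}, and if $\gamma<2$ assume {\rm(A6)}. Let $\rho^0:\Omega\to\overline{\R^N_+}$ and $v^0:\Omega\to\R^3$ be measurable, with $h(\rho^0)$ and $\varrho^0|v^0|^2$ in $L^1(\Omega)$. Then, for every $T>0$, the problem $(P)$ has a weak solution. It satisfies $J\in L^2L^{2/(1+\kappa)}$ and $\nabla z\in L^2L^1$. If \eqref{Druet} holds, then $\nabla z\in L^2(Q)$.
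\end{theorem}

As in \cite{D}, no constitutive law for $J$ is imposed on the vacuum. The next theorem shows that the definition is nevertheless strong enough to single out regular solutions. By a \emph{strong solution} we mean fields $\bar\rho\in C^1(\overline Q;\R^N_+)$, $\bar v\in C^1(\overline Q;\R^3)$ and $\bar J$, with $\nabla\bar v,\bar J\in L^\infty W^{1,\infty}(\Omega)$, that solve $(P)$ almost everywhere.

\begin{theorem}\label{WSU}
Assume {\rm(A1)--(A5)} and {\rm(M)}. Let the $g_i$ be of class $C^3$ and the $f_{i,k}$ locally Lipschitz. If $(P)$ has a strong solution, then every weak solution with the same data coincides with it.
\end{theorem}

\textbf{Structure of the paper.} Section \ref{ideas} outlines the argument. Sections \ref{vars}--\ref{momentum} treat the change of variables, the diffusion and the momentum balance. The two theorems are proved in Sections \ref{existence} and \ref{unique}.

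\section{Main ideas}\label{ideas}

\subsection{Re-parametrisation of the state space}
The idea of describing a state by $\varrho$ and a bounded variable that encodes the differences $\mu_i-\mu_k$ is taken from \cite{D}. Our variable $z$ is an explicit version of it which extends to absent species. The pressure becomes a function $\mathscr P(\varrho,z)$ that increases with $\varrho$. Under (M), the dissipation controls $|\nabla z|^2/(1+p)$. This bounds $\nabla z$ only in $L^1$, which turns out to be enough.

\subsection{A fractional estimate for the momentum}
For $\gamma\le3/2$, the energy does not prevent concentration of $\varrho v\otimes v$. We exclude it by a local bound for $\varrho v$ in $L^2H^{-1+\sigma}$. This estimate, the threshold $9/8$, and the plan of proving it by a projected determinant inequality and a covering derived from the momentum equation are due to Liu and Zhang \cite{LZ}. So is its use in the effective flux identity. Determinant inequalities for positive tensors originate with Serre \cite{S}. The existence theorem of \cite{LZ} concerns a barotropic fluid filling $\R^3$. We therefore prove in full an interior version, in which $p$ is any nonnegative function that controls $\varrho^\gamma$.

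\subsection{Proving compactness}
Compactness of $z$ in time is available only after that of $\varrho$, so the pressure argument must tolerate oscillations of $z$. We show that the oscillations of $\varrho$ and $z$ are independent: their joint Young measure is a product. Averaging over $z$ then yields, at each point of $Q$, an increasing pressure law to which the method of \cite{L,FNP} can be applied.

This law need not have a slope of order $\varrho^{\gamma-1}$, because compression at fixed $z$ changes the composition; see \eqref{slope}. The usual bound for the oscillation defect in $L^{\gamma+1}$ is therefore not available. We renormalise the limit using only $\varrho^\gamma\le C(1+p)$, and we conclude using only a positive lower bound for the slope. For one fluid, the covariance formulation and the restriction to sets where the mean truncated density is bounded appear in \cite{Y}.

\section{Analysis of the change of variables}\label{vars}

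From now on (A1)--(A5) are in force. Fix $\Gamma\ge\max\{6,\beta/(\beta-1)\}$, and for $0\le\delta\le1$ set
\[
h_\delta=h+\delta\Big(\varrho^2+\frac{\varrho^\Gamma}{\Gamma-1}\Big),\qquad p_\delta=\hat p+\delta(\varrho^2+\varrho^\Gamma).
\]

\begin{lemma}\label{free}
The functions $\hat p$ and $h$ extend continuously to $\overline{\R^N_+}$, they vanish at the origin, and
\begin{equation}\label{growth}
\varrho^\gamma\le C(1+\hat p),\qquad p_\delta\le C(1+\varrho^\Gamma),\qquad C^{-1}p_\delta-C\le h_\delta\le C(1+p_\delta).
\end{equation}
On $\R^N_+$ we have $\nabla_\rho h=\mu$ and $p_\delta=\rho\cdot\nabla_\rho h_\delta-h_\delta$. The Hessian of $h_\delta$ is positive definite, and $\nabla_\rho h_\delta:\R^N_+\to\R^N$ is a $C^1$-diffeomorphism.
\end{lemma}

\begin{proof}
By (A2) and (A3), the equation $1/\varrho=\sum_iy_ig_i'(p)$ defines a $C^1$ function $\hat p$ for $\rho\neq0$. For small $p$, (A4) gives $\varrho\asymp p$ and $-g_i(p)\asymp|\ln p|$, whence continuity at the origin. For large $p$, integration of (A5) gives $cp^{1/\alpha}\le g_i\le Cp^{1/\beta}$. Hence $cp^{1-1/\beta}\le\varrho\le Cp^{1/\gamma}$. Moreover $(\beta-1)p\le\sum_i\rho_ig_i-p\le(\alpha-1)p$, while $\hat n\sum_ix_i\ln x_i=O(\varrho)$. This proves \eqref{growth}.

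Differentiating \eqref{thermo} gives $\nabla_\rho h=\mu$, the formula for $p_\delta$, and
\begin{equation}\label{hess}
D^2h(\rho)\xi\cdot\xi=\frac{(g'(p)\cdot\xi)^2}{\sum_i\rho_i|g_i''(p)|}+\hat n\sum_i\frac{(\nabla_\rho x_i\cdot\xi)^2}{x_i}.
\end{equation}
The last sum vanishes only if $\xi$ is parallel to $\rho$, and $g'(p)\cdot\rho=1$. Thus $D^2h_\delta\ge D^2h>0$. For $\xi\in\R^N$, the coercive function $h_\delta(\rho)-\xi\cdot\rho$ attains its minimum on $\overline{\R^N_+}$. At a boundary point $\rho$ we have $\frac d{dt}h_\delta(\rho+t1^N)\to-\infty$ as $t\downarrow0$. The minimum is therefore interior, and $\nabla_\rho h_\delta$ is onto.
\end{proof}

\begin{lemma}\label{change}
The map $\rho\mapsto(\varrho,\hat z(\rho))$ is a homeomorphism of $\overline{\R^N_+}\setminus\{0\}$ onto $]0,\infty[\times\Sigma$. Its inverse $\mathscr R$ and the function $\mathscr P=\hat p\circ\mathscr R$ extend continuously by zero to $\varrho=0$, and $\mathscr P(\cdot,z)$ is strictly increasing. Under {\rm(A6)} there are $c_*,\varrho_*>0$ such that $r\mapsto\mathscr P(r,z)-c_*(r-\varrho_*)_+$ is nondecreasing for every $z\in\Sigma$.
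\end{lemma}

\begin{proof}
Given $p>0$ and $z\in\Sigma$, exactly one $\lambda$ makes the numbers $x_i=z_ie^{m_i(\lambda-g_i(p))}$ sum to one. They determine $y$ and $V:=1/\varrho=\sum_iy_ig_i'(p)$. Hence $\rho\mapsto(p,z)$ is a homeomorphism onto $]0,\infty[\times\Sigma$.

Now differentiate in $p$ at fixed $z$. From $\sum_im_ix_i(\lambda'-g_i')=0$ we get $\lambda'=V$. Therefore $y_i'=y_i\,(m_i(V-g_i')-\chi)$ with a number $\chi$ independent of $i$. Since $\sum_iy_i'=0$ and $\sum_iy_i(g_i'-V)=0$,
\[
V'=\sum_iy_ig_i''+\sum_iy_i'(g_i'-V)=\sum_iy_i\big(g_i''-m_i(g_i'-V)^2\big).
\]
That is,
\begin{equation}\label{slope}
\frac{d\varrho}{dp}=\sum_iy_i\big(\varrho^2|g_i''|+m_i(\varrho g_i'-1)^2\big)>0 .
\end{equation}
By (A3), $\varrho\to0$ as $p\to0$ and $\varrho\to\infty$ as $p\to\infty$, uniformly in $z$. Thus $p\mapsto\varrho$ has a strictly increasing inverse, which is jointly continuous in $(\varrho,z)$. Under (A6) we have $\varrho g_i'\asymp1$ for large $p$, so \eqref{slope} is bounded there.
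\end{proof}

\section{Analysis of the Maxwell-Stefan equations and their weak stability}\label{diff}

\begin{lemma}\label{mobility}
The matrix $M$ is well defined and continuous on $\overline{\R^N_+}\setminus\{0\}$. It is symmetric and positive semi-definite, and on $\R^N_+$ its kernel is spanned by $1^N$. Condition \eqref{suff} implies {\rm(M)}.
\end{lemma}

\begin{proof}
Write the left side of \eqref{defM} as $(Bj)_i$. Both sides sum to zero over $i$. If $\rho_i=0$, the $i$th equation forces $j_i=0$. Every solution thus has the form $j=Ru$ with $R=\operatorname{diag}(\rho)$. The matrix $BR$ is symmetric, and
\[
BRu\cdot u=\varrho\sum_{i<k}f_{i,k}\,y_iy_k\,(u_i-u_k)^2 .
\]
Hence $Bj=0$ only if $j$ is parallel to $y$. So $B$ is invertible on $\{1^N\}^\perp$, with an inverse that is continuous in $\rho$. If $M\xi=Ru$ and $M\xi'=Ru'$, then $M\xi'\cdot\xi=\sum_i\rho_iu_i'(\xi_i-y\cdot\xi)=BRu\cdot u'$. This gives symmetry, positivity, the kernel, and
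\[
M\xi\cdot\xi=\max_{u\in\R^N}\Big\{2\sum_i\rho_iu_i(\xi_i-y\cdot\xi)-BRu\cdot u\Big\}.
\]
Under \eqref{suff} we have $BRu\cdot u\asymp\min_{t\in\R}\sum_iA_i\rho_i(u_i-t)^2$. The linear term is unchanged when $t1^N$ is added to $u$. Therefore
\[
M\xi\cdot\xi\asymp\sum_i\frac{\rho_i}{A_i}\,(\xi_i-y\cdot\xi)^2,\qquad\frac{c\,z_i}{1+p}\le\frac{\rho_i}{A_i}\le C(1+p)^\kappa .
\]
Since $z_i^2z_k^2(\xi_i-\xi_k)^2\le2z_i(\xi_i-y\cdot\xi)^2+2z_k(\xi_k-y\cdot\xi)^2$, (M) follows.
\end{proof}

From now on we assume (M). By continuity it holds for all $\rho\ne0$.

\begin{lemma}\label{bounds}
There is $c_0>0$, depending only on $N$, the $m_i$, $\|b\|_\infty$ and the constant in {\rm(M)}, such that every diffusion state satisfies
\begin{equation}\label{pointwise}
c_0\Big(\frac{|J|^2}{(1+p)^\kappa}+\frac{|\nabla z|^2}{1+p}\Big)\le1+\D\quad\text{a.e. in }Q,\qquad p=\hat p(\rho).
\end{equation}
Under \eqref{Druet} we also have $|\nabla z|^2\le C(1+\D)$.
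\end{lemma}

\begin{proof}
In $\{\varrho>0\}$ we have $|J|^2\le|M|\,\D$. Put $\xi=\zeta+b$. Since $\nabla z_i=0$ a.e.\ in $\{z_i=0\}$, we have $\nabla z_i=m_iz_i\xi^i$ and $\sum_km_kz_k\xi^k=0$. Hence
\[
\Big(\sum_km_kz_k\Big)\nabla z_i=m_i\sum_km_kz_iz_k\,(\xi^i-\xi^k).
\]
Now (M) gives $|\nabla z|^2\le C(1+p)\D+C|b|^2$, and \eqref{Druet} gives the same without the factor $1+p$. This fixes $c_0$. On the vacuum, the claims follow from the definition of $\D$.
\end{proof}

The next lemma is a variant of \cite[Lemma 5.1]{L}.

\begin{lemma}\label{product}
Let $u_n\wto u$ and $w_n\wto w$ in $L^1(Q)$. Suppose that $\nabla w_n$ is bounded in $L^1(Q)$, that $u_nw_n$ is equi-integrable, and that for each $\phi\in C_c^\infty(\Omega)$ the functions $t\mapsto\int_\Omega u_n\phi$ are relatively compact in $L^1(0,T)$. Then $u_nw_n\wto uw$ in $L^1(Q)$.
\end{lemma}

\begin{proof}
First let $w_n$ be uniformly bounded. For $\chi\in C_c^\infty(0,T)$ and small $r$,
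\[
\int_Q\chi\phi\,u_nw_n=\int_Q\chi\phi\,u_n(w_n-w_n*\omega_r)+\int_Q\chi\,w_n\,\big((\phi u_n)*\omega_r\big).
\]
On the support of $\phi$, the difference $w_n-w_n*\omega_r$ is bounded, and it is $O(r)$ in $L^1$. As $u_n$ is equi-integrable, the first term tends to zero with $r$, uniformly in $n$. For fixed $r$, $(\phi u_n)*\omega_r$ converges strongly in $L^1(Q)$. The claim follows in this case.

In general, pass to a subsequence along which $u_nw_n\wto\Pi$ and the truncations of $w_n$ at each height $L\in\mathbb N$ converge weakly to some $w^L$. By the first case, both $\|\Pi-uw^L\|_1$ and $\|w-w^L\|_1$ are at most $\sup_n\int_{\{|w_n|>L\}}(|u_nw_n|+|w_n|)$. This tends to zero as $L\to\infty$, so $\Pi=uw$.
\end{proof}

\begin{lemma}\label{closure}
Let $(\rho_n,z_n,J_n)$ be diffusion states with $\hat p(\rho_n)$ bounded in $L^\infty L^1$ and locally equi-integrable in $Q$, and with $\D_n$ bounded in $L^1(Q)$. Suppose that $\rho_n\to\rho$ in $C_wL^\gamma$ and $\varrho_n\to\varrho$ in $L^1(Q)$. Then, along a subsequence, $\rho_n\to\rho$ in $L^1(Q)$, $z_n\wto z$ and $J_n\wto J$ in $L^1(Q)$, the limit $(\rho,z,J)$ is a diffusion state, and $\int_{Q_t}\D\le\liminf\int_{Q_t}\D_n$ for all $t$.
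\end{lemma}

\begin{proof}
By \eqref{pointwise}, $J_n$ is bounded in $L^2L^{2/(1+\kappa)}$, while $\nabla z_n$ is bounded in $L^2L^1$ and locally equi-integrable. We may thus assume that $J_n\wto J$, $z_n\wto z$, and $\nabla z_n\wto\nabla z$ in $L^1_{\rm loc}(Q)$, with $\nabla z\in L^1(Q)$.

Let $\pi$ be the Young measure of $z_n$. We have $\rho_n=\mathscr R(\varrho_n,z_n)$ a.e., also on the vacuum. For a polynomial $\chi$, Lemma \ref{product} applied to $\rho_n$ and $\chi(z_n)$ gives
\[
\int_\Sigma\big(\mathscr R(\varrho,z')-\rho\big)\,\chi(z')\,d\pi(z')=0\quad\text{a.e. in }Q .
\]
Hence $\mathscr R(\varrho,\cdot)=\rho$ holds $\pi$-almost everywhere. The Young measure of $\rho_n$ is therefore a Dirac mass. So $\rho_n\to\rho$ in $L^1(Q)$ and, for a subsequence, almost everywhere. In particular $z=\hat z(\rho)$ in $\{\varrho>0\}$.

Define $\zeta$ from $z$ as in \eqref{MSweak}. By Egorov's theorem, $\{\varrho>0\}$ is exhausted by sets $U\Subset Q$ on which $\rho_n\to\rho$ uniformly and $\varrho$, $1/\varrho$, $\zeta$ are bounded. By \eqref{muz}, $\rho_i\zeta^i=F_i(\rho)\nabla z_i-\rho_ib^i$. In the form \eqref{defM}, the relation $J=-M(\rho)\zeta$ is thus a linear system for $(J,\nabla z,b)$ whose coefficients are continuous in $\rho\ne0$. It passes to the limit on $U$. Since $M(\rho_n)\ge0$, we also have
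\[
\int_U\D_n\ge\int_U-2J_n:\zeta-M(\rho_n)\zeta:\zeta\longrightarrow\int_U\D .
\]
The vacuum is exhausted by sets $U\Subset Q$ on which $\hat p(\rho_n)\to0$ uniformly. There $Y_n:=(J_n,\nabla z_n)/\sqrt{1+\hat p(\rho_n)}\wto(J,\nabla z)$, and $\D_n\ge(c_0|Y_n|^2-1)_+$ by \eqref{pointwise}. Convexity gives $\int_U\D\le\liminf\int_U\D_n$. Intersecting the sets $U$ with $Q_t$ completes the proof.
\end{proof}

\section{Analysis of the momentum balance}\label{momentum}

Let $\K=\nabla^2\Delta^{-1}$ on $\R^3$. It maps scalars to matrices, and it acts on vector fields as $\nabla\Delta^{-1}\divv$. For $3<a<\infty$ we put $1/a_*=1/a+1/2$, so that $W^{1,a_*}(\R^3)\subset H^{1-3/a}$. We use three known results.
\begin{enumerate}
\item[(T1)] (Brenier \cite{B}, McCann \cite{Mc}.) For a bounded open set $\emptyset\neq U\subset\R^3$ there is a convex $\varphi:\R^3\to\R$ with $|\nabla\varphi|\le1$ such that the absolutely continuous part of $D^2\varphi$ has determinant $|B_1|/|U|$ a.e.\ in $U$. Here $B_1$ is the unit ball.
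\item[(T2)] (Coifman and Meyer \cite{CM}.) For $s\in L^a(\R^3)$ and $v\in H^1(\R^3;\R^3)$,
\[
\|\nabla(\K(sv)-(\K s)v)\|_{a_*}\le C\|s\|_a\|\nabla v\|_2 .
\]
\item[(T3)] (DiPerna and Lions \cite{DL}.) Let $v\in L^2H^1(\R^3)$. If $s\in L^\infty L^a(\R^3)$, then $\divv((s*\omega_r)v)-\divv(sv)*\omega_r\to0$ in $L^2L^{a_*}$ as $r\to0$. If $0\le s\in L^2_{\rm loc}$ solves $\partial_ts+\divv(sv)=q\in L^1_{\rm loc}$, then for all $\Phi\in C^1([0,\infty[)$ that are constant for large arguments,
\begin{equation}\label{renorm}
\partial_t\Phi(s)+\divv(\Phi(s)v)+(s\Phi'(s)-\Phi(s))\divv v=\Phi'(s)\,q .
\end{equation}
\end{enumerate}

\begin{proposition}\label{frac}
For every $\gamma>9/8$ there is $\sigma\in]0,1[$ with the following property. Let $\varrho,p\ge0$, $v$, $\Sv$ and $f$ satisfy, in the sense of distributions in $Q$,
\[
\partial_t\varrho+\divv(\varrho v)=0,\qquad\partial_t(\varrho v)+\divv(\varrho v\otimes v+pI-\Sv)=f .
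\]
Suppose that $\varrho^\gamma\le K(1+p)$ and $\|\varrho|v|^2+p+|f|\|_{L^\infty L^1}+\|\Sv\|_{L^2(Q)}\le K$. Then, for all $\phi\in C_c^\infty(\Omega)$,
\[
\|\phi\varrho v\|_{L^2H^{-1+\sigma}}\le C(K,\gamma,\phi,Q).
\]
\end{proposition}

\begin{proof}
We may assume that $\gamma\le2$ and $0\le\phi\le1$. Put $\theta=(8\gamma-9)/18\in]0,\frac12[$.

\emph{Step 1: Choice of a moving frame.} For $w\in\R^3$ let $S_w(x)=\int_0^T(\phi\Sv)(x+tw,t)\,dt$. Its Fourier transform is $\widehat{\phi\Sv}(\xi,-w\cdot\xi)$, where $\widehat{\phi\Sv}$ is the space-time transform of the extension by zero. Since
\[
\int_{B_1}|\xi|\,|\widehat{\phi\Sv}(\xi,-w\cdot\xi)|^2\,dw\le\pi\int_\R|\widehat{\phi\Sv}(\xi,\tau)|^2\,d\tau,
\]
we have $\int_{B_1}\|S_w\|_{\dot H^{1/2}}^2dw\le C$. Fix $w\in B_1$ with $\|S_w\|_{\dot H^{1/2}}+\|S_{-w}\|_{\dot H^{1/2}}\le C$. Let $u=v-w$, and define
\[
(d,\,j,\,\Pi,\,S)(x,t)=\big(\phi\varrho,\ \phi\varrho u,\ \phi(\varrho u\otimes u+(1+p)I),\ \phi\Sv\big)(x+tw,t).
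\]
These fields are supported in a fixed ball, and $d,j,\Pi$ are bounded in $L^\infty L^1$. The two balance laws give
\begin{equation}\label{moving}
\partial_tj+\divv(\Pi-S)=R\quad\text{in }\R^3\times]0,T[ .
\end{equation}
Here $R$ collects $\phi f$ and the terms containing $\nabla\phi$. It is bounded in $L^\infty L^1+L^2L^2$.

For $0<r\le1$, a subscript $r$ denotes convolution with $\omega_r$. By \eqref{moving}, $j_r$ is continuous on $\R^3\times[0,T]$, and
\begin{gather}
|j_r|\le Cr^{-3},\qquad\int_{\R^3}\max_t|j_r|\,dx\le Cr^{-1},\label{sup}\\
|j_r(x,t)-j_r(x,t')|\le Cr^{-4}|t-t'|+Cr^{-5/2}|t-t'|^{1/2}.\label{modulus}
\end{gather}
The inequalities of Cauchy-Schwarz and Jensen give $\Pi_r\ge j_r\otimes j_r/d_r+c\,d_r^\gamma I$. Consequently
\begin{equation}\label{lower}
\det\Pi_r\ge c\,|j_r|^2d_r^{2\gamma-1},\qquad|j_r|^2\le d_r\tr\Pi_r\le Cr^{-3}d_r .
\end{equation}

\emph{Step 2: A determinant inequality.} We claim that for every bounded open $U\subset\R^3$,
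\begin{equation}\label{det}
\int_0^T\!\!\int_U(\det\Pi_r)^{1/3}\le Cr^{-\theta}|U|^{1/3}.
\end{equation}
Take $\varphi$ from (T1). The measure $D^2\varphi$ is positive semi-definite, and $A:A'\ge3(\det A\det A')^{1/3}$ for positive semi-definite matrices $A,A'$. We mollify \eqref{moving}, integrate in time and test with $\nabla\varphi$, which gives
\[
c\,|U|^{-1/3}\int_0^T\!\!\int_U(\det\Pi_r)^{1/3}\le\int_{\R^3}\Big(\int_0^T\Pi_r\,dt\Big):dD^2\varphi\le C+\Big|\int_{\R^3}\divv(S_w)_r\cdot\chi\nabla\varphi\Big| .
\]
Here $\chi$ is a fixed cut-off function equal to one on all supports. Since $\varphi$ is convex and $|\nabla\varphi|\le1$, the field $Y=\chi\nabla\varphi$ is bounded in $BV\cap L^\infty$, independently of $U$. Thus $\|Y(\cdot+x')-Y\|_2^2\le C|x'|$, and $Y$ is bounded in $H^{1/2-\theta}$. On the other hand, $\|\divv(S_w)_r\|_{H^{-1/2+\theta}}\le Cr^{-\theta}\|S_w\|_{\dot H^{1/2}}$. This proves \eqref{det}.

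\emph{Step 3: Level sets.} Put $d_*=r^{-2+\theta}$ and $q_*=r^{-5/2}$. For $q>0$ let
\[
E_q=\{(x,t):d_r>d_*,\ |j_r|>q\},\qquad U_q=\{x:\max_t|j_r(x,t)|>q\}.
\]
By \eqref{lower},
\begin{equation}\label{cake}
\int_0^T\!\!\int_{\R^3}|j_r|^2\le Cd_*+2\int_0^\infty q\,|E_q|\,dq .
\end{equation}
From \eqref{sup} we get $|U_q|\le C/(qr)$. Since $E_q\subset U_q\times[0,T]$, \eqref{lower} and \eqref{det} yield $|E_q|\,(q^2d_*^{2\gamma-1})^{1/3}\le Cr^{-\theta}(qr)^{-1/3}$. Hence $q|E_q|\le Cr^{4\gamma/3-1-2\theta}$, and
\begin{equation}\label{small}
\int_0^{q_*}q\,|E_q|\,dq\le Cr^{-2+(8\gamma-9)/6-2\theta}=Cr^{-2+\theta}.
\end{equation}

Now let $q\ge q_*$. We may assume $q\le Cr^{-3}$, as $U_q$ is empty otherwise. Let $V_q\ge|E_q|$ be the measure of the set $\{(x,t):x\in U_q,\ |j_r|>q/2\}$. By \eqref{modulus}, $j_r$ changes by less than $q/2$ during a time $cqr^4$, if $c$ is small. Therefore $V_q\ge cqr^4|U_q|$. On the set in question, \eqref{lower} gives first $d_r\ge cq^2r^3$ and then $\det\Pi_r\ge cq^{4\gamma}r^{6\gamma-3}$. The cube of \eqref{det} thus implies
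\[
V_q^3\,q^{4\gamma}r^{6\gamma-3}\le Cr^{-3\theta}\frac{V_q}{qr^4},\qquad\text{so}\qquad V_q\le Cq^{-2\gamma-1/2}\,r^{-3\gamma-1/2-2\theta}.
\]
It follows that
\begin{equation}\label{large}
\int_{q_*}^\infty q\,|E_q|\,dq\le Cr^{-2+(8\gamma-9)/4-2\theta}\le Cr^{-2+\theta}.
\end{equation}

\emph{Step 4: Conclusion.} By \eqref{cake}--\eqref{large} and translation invariance,
\[
\|(\phi\varrho(v-w))*\omega_r\|_{L^2L^2}^2\le Cr^{-2+\theta}.
\]
The same holds with $-w$ in place of $w$. Averaging the two fields, we obtain this bound for $\phi\varrho v$. As $|\hat\omega_1|\ge c$ near the origin, summation over dyadic $r$ proves the claim for every $\sigma<\theta/2$.
\end{proof}

We shall use the following fact without further mention. If $j\in L^1\cap H^{-\tau}$ and $u\in H^\tau$ with $0<\tau\le1$, and if $ju\in L^1$, then the duality product $\langle j,u\rangle$ equals $\int ju$. For bounded $u$ this follows by mollification. In general, the truncations of $u$ converge weakly in $H^\tau$, and dominated convergence applies.

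\begin{lemma}\label{flux}
Let $v\in L^2H^1_0(\Omega)$, and let $\varrho(1+|v|^2)$, $p$, $f$ belong to $L^\infty L^1$. Let $\chi\varrho v\in L^2H^{-1+3/a}$ for all $\chi\in C_c^\infty(\Omega)$. Let either $e=0$, or $e,\varrho v\in L^2(Q)$. Let $s\in L^\infty L^a$ and $q\in L^2L^{a_*}$. Extend all fields by zero, and suppose that
\begin{alignat*}{2}
\partial_t(\varrho v)+\divv(v\otimes(\varrho v+e)-\Sv(\nabla v))+\nabla p&=f&&\quad\text{in }Q,\\
\partial_ts+\divv(sv+e)&=q&&\quad\text{in }\R^3\times]0,T[ .
\end{alignat*}
Suppose finally that $s$ is bounded, or that $p$ and $s$ belong locally in $Q$ to Lebesgue spaces with finite conjugate exponents. Then, for $\phi\in C_c^\infty(Q)$,
\begin{equation}\label{identity}
\int_Q\phi\,(p-\nu\divv v)\,s=\langle\phi\varrho v,G\rangle-\int_Q\Lambda\cdot\psi+\int_Q\phi\,\big(\varrho v\cdot\K e-v\cdot(\K s)e\big),
\end{equation}
where $\psi=\nabla\Delta^{-1}s$, $G=\K(sv)-(\K s)v-\nabla\Delta^{-1}q$, and
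\[
\Lambda=\varrho v\,\partial_t\phi+((\varrho v+e)\cdot\nabla\phi)\,v+(p-\nu\divv v)\nabla\phi-\nu_1\curl v\times\nabla\phi+\phi f .
\]
Moreover, $\|G\|_{L^2W^{1,a_*}(\Omega)}\le C(\|s\|_{L^\infty L^a}\|v\|_{L^2H^1}+\|q\|_{L^2L^{a_*}})$.
\end{lemma}

\begin{proof}
The bound for $G$ follows from (T2) and the Calder\'on-Zygmund theorem. By (T3), the mollifications satisfy $\partial_ts_r+\divv(s_rv+e_r)=\tilde q_r$ with $\tilde q_r\to q$ in $L^2L^{a_*}$. Form $\psi_r$ and $G_r$ from $s_r$ and $\tilde q_r$. Then $\psi_r$ is smooth in space and of class $H^1$ in time, and
\[
\partial_t\psi_r+(v\cdot\nabla)\psi_r=-G_r-\K e_r .
\]
Test the momentum equation with $\eta=\phi\psi_r$, and use
\[
\int_\Omega\Sv(\nabla v):\nabla\eta=\int_\Omega\nu_1\curl v\cdot\curl\eta+\nu\divv v\divv\eta .
\]
This gives \eqref{identity} with $s_r,\psi_r,G_r,\K e_r$ in place of $s,\psi,G,\K e$. Let $r\to0$. Then $\psi_r\to\psi$ uniformly, and $G_r\to G$ in $L^2W^{1,a_*}(\Omega)$. The last integral converges because $v\otimes e\in L^1L^{3/2}$, and the left side converges by the last hypothesis.
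\end{proof}

\section{Proof of the main result}\label{existence}

\subsection{Approximation}
We use the artificial viscosity and pressure of \cite{FNP}, and a Galerkin method in the chemical potentials as in \cite{DDGG}. The problem $(P_{\varepsilon,\delta})$ consists of
\begin{align}
\partial_t\rho_i+\divv(\rho_iv+J^i-\varepsilon\nabla\rho_i)&=0,\label{massa}\\
\partial_t(\varrho v)+\divv\big(v\otimes(\varrho v-\varepsilon\nabla\varrho)-\Sv(\nabla v)\big)+\nabla p_\delta(\rho)&=\textstyle\sum_i\rho_ib^i,\label{moma}
\end{align}
where $(v\otimes u):\nabla\eta=v\cdot(u\cdot\nabla)\eta$. Its weak solutions are defined as in Definition \ref{weak}, with these fluxes and with $h_\delta$ in the energy. The notion of diffusion state is unchanged.

We choose data $\rho^0_n\in C(\overline\Omega;\R^N_+)$ and $v^0_n\in C_c^\infty(\Omega;\R^3)$ with
\[
\rho_n^0\to\rho^0,\quad h(\rho_n^0)\to h(\rho^0)\ \text{ in }L^1,\qquad\sqrt{\varrho_n^0}\,v_n^0\to\sqrt{\varrho^0}\,v^0\ \text{ in }L^2 .
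\]
To obtain $\rho_n^0$, replace $\rho^0$ by zero where it is large, mollify, and add a small constant. We then choose $\delta_n\to0$ with $\delta_n\int_\Omega(\varrho_n^0)^\Gamma\to0$. Until the last limit passage, $\delta>0$ is one of these numbers, and $(\rho^0,v^0)$ denotes the corresponding regular data.

The function $\vartheta(x)=(\int_{\R^3\setminus\Omega}|x-x'|^{-7}dx')^{-1}$ is positive and real-analytic in $\Omega$. The exterior cone condition gives $|\nabla^l\vartheta|\le C\operatorname{dist}(x,\partial\Omega)^{4-l}$ for $l\le2$. With $\mathbb P_n$ the polynomials of degree at most $n$, let
\[
V_n=\vartheta\,\mathbb P_n^3,\qquad X_n=\mathbb P_n+\vartheta^2\,\mathbb P_{2n}.
\]
Every field in $C_c^\infty(\Omega;\R^3)$ is a $C^2$-limit of elements of $\bigcup_nV_n$, and $|v|^2\in X_n$ for $v\in V_n$. We seek $\mu(t)\in X_n^N$ and $v(t)\in V_n$, set
\[
\rho=(\nabla_\rho h_\delta)^{-1}(\mu),\qquad z=\hat z(\rho),\qquad J=-M(\rho)(\nabla\mu-b),
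\]
and impose the weak forms of \eqref{massa} and \eqref{moma} for test functions in $X_n$ and $V_n$. The initial values are chosen to converge uniformly to $\nabla_\rho h_\delta(\rho^0)$ and $v^0$. Since $\nabla_\rho h_\delta-\nabla_\rho h$ is parallel to $1^N$, \eqref{muz} shows that $(\rho,z,J)$ is a diffusion state.

This is a system of ordinary differential equations. The matrix in front of the time derivatives is continuous and block triangular, with positive definite diagonal blocks. Carath\'eodory's theorem gives a local solution.

\subsection{Uniform estimates}
Test with $\mu_i-\frac12|v|^2$ and with $v$, and use $\sum_i\rho_i\nabla\mu_i=\nabla p_\delta$. This gives \eqref{energy} for $h_\delta$ as an equality, with the additional term $\varepsilon\int_{Q_t}D^2h_\delta(\rho)\nabla\rho:\nabla\rho$ on the left. By \eqref{pointwise}, the integrand on the right is at most $\frac12\D+C(1+\hat p+\varrho|v|^2)$. Gronwall's lemma, \eqref{growth} and \eqref{pointwise} yield
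\begin{multline}\label{uniform}
\|p_\delta+\varrho^\gamma+\varrho|v|^2\|_{L^\infty L^1}+\|v\|_{L^2H^1}+\|\D\|_{L^1(Q)}\\
+\|J\|_{L^2L^{2/(1+\kappa)}}+\|\nabla z\|_{L^2L^1}\le C,
\end{multline}
with $C$ independent of all parameters. Only the energy inequality is used here, so \eqref{uniform} also holds for the weak solutions obtained below. By \eqref{hess},
\[
D^2h_\delta\nabla\rho:\nabla\rho\ge c\varrho\sum_i|\nabla x_i|^2+\delta(1+\varrho^{\Gamma-2})|\nabla\varrho|^2,
\]
while $|\nabla\rho|\le C(|\nabla\varrho|+\varrho\sum_i|\nabla x_i|)$. Hence
\begin{multline}\label{epsbound}
\sqrt\varepsilon\,\big(\|\nabla\varrho\|_{L^2(Q)}+\|\nabla\varrho^{\Gamma/2}\|_{L^2(Q)}+\|\nabla\rho\|_{L^2L^{3/2}}\big)\\
+\|\varrho\|_{L^\infty L^\Gamma}+\|\varrho v\|_{L^2(Q)}\le C_\delta .
\end{multline}

We next show that the Galerkin solution exists up to time $T$. Each mass $\int_\Omega\rho_i$ is conserved and positive. Suppose that $\|\mu_i(t)\|_\infty\to\infty$ along a sequence of times. A subsequence of $\mu_i/\|\mu_i\|_\infty$ converges to some $\chi\in X_n\setminus\{0\}$, and $\chi\ne0$ a.e.\ by analyticity. On $\{\chi>0\}$ we have $\mu_i\to\infty$ and hence $\varrho\to\infty$. By Fatou's lemma this set is null, so $\mu_i\to-\infty$ almost everywhere. But $\partial_{\rho_i}h_\delta$ is bounded below on each set $\{\rho_i\ge1/L,\ \varrho\le L\}$. Thus $\rho_i\to0$ in measure, and in $L^1$ by \eqref{uniform}. This contradicts the conservation of mass. Therefore $\mu$ stays bounded. Then $\varrho$ stays away from zero, and $v$ stays bounded as well.

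\subsection{Limit passage: the common part}
We pass to three limits in turn: the Galerkin limit, then $\varepsilon\to0$, then $\delta=\delta_n\to0$. Each time we denote the sequence by $(\rho_n,z_n,J_n,v_n)$ and its total pressure by $p_n$. We extract subsequences freely, and an overline denotes a weak limit.

By \eqref{uniform}, $v_n\wto v$ in $L^2H^1_0$. Note that
\begin{equation}\label{parts}
\int_\Omega(v\otimes\nabla\varrho):\nabla\eta=-\int_\Omega\varrho\,(\nabla v:\nabla\eta+v\cdot\Delta\eta).
\end{equation}
The equations therefore show that the integrals of $\rho_n$ and $\varrho_nv_n$ against a dense set of test functions are equicontinuous in time. Since $\rho_n\otimes v_n$ is bounded in $L^\infty L^{2\gamma/(\gamma+1)}$, the Arzel\`a-Ascoli theorem and Lemma \ref{product} give
\begin{gather*}
\rho_n\to\rho\text{ in }C_wL^\gamma,\qquad\varrho_nv_n\to\varrho v\text{ in }C_wL^{2\gamma/(\gamma+1)},\\
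\rho_n\otimes v_n\wto\rho\otimes v\text{ in }L^1(Q).
\end{gather*}
The energy is a convex, lower semicontinuous functional of $(\rho,\varrho v)$. In particular $\varrho|v|^2\in L^\infty L^1$.

For $\phi\in C_c^\infty(\Omega)$, the fields $\phi\varrho_nv_n$ converge strongly in $L^2H^{-2}$. They are also bounded in $L^2H^{-1+\sigma}$. In the first two limits this holds with $\sigma=1$ by \eqref{epsbound}, and in the third it is Proposition \ref{frac}. By interpolation,
\begin{equation}\label{strongm}
\phi\varrho_nv_n\to\phi\varrho v\quad\text{in }L^2H^{-1+\sigma'}\text{ for all }\sigma'<\sigma .
\end{equation}
Hence $\varrho_nv_n\otimes v_n\to\varrho v\otimes v$ in the sense of distributions. In each of the three limits, it remains to prove that
\begin{equation}\label{goal}
p_n\text{ is locally equi-integrable in }Q,\qquad\varrho_n\to\varrho\text{ in }L^1(Q).
\end{equation}
Indeed, Lemma \ref{closure} then shows that $\rho_n$ converges strongly and that the limit is a diffusion state. This identifies the pressure and the limit of the term \eqref{parts}. The energy inequality follows by lower semicontinuity.

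In the Galerkin limit, \eqref{goal} is immediate. The sequence $\varrho_n$ is bounded in $L^2H^1$ and converges in $C_wL^2$, hence in $L^2(Q)$. Moreover $\varrho_n^{\Gamma/2}$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q)$, so $p_n$ is bounded in $L^{5/3}(Q)$. We obtain a weak solution to $(P_{\varepsilon,\delta})$ that satisfies \eqref{epsbound} and has $p_\delta\in L^{5/3}(Q)$.

We prepare three tools for the other two limits.

\emph{The effective flux.} Put $e_n=-\varepsilon_n\nabla\varrho_n$ in the second limit and $e_n=0$ in the third, so that $e_n\to0$ in $L^2(Q)$. Let $3/a<\sigma$. Suppose that $s_n\ge0$ and $q_n$ satisfy the hypotheses of Lemma \ref{flux} and are bounded in $L^\infty L^a$ and $L^2L^{a_*}$. Then the right side of \eqref{identity} is bounded, and so
\begin{equation}\label{pressure}
\int_Q\phi\,p_ns_n\le C_\phi\quad\text{for }0\le\phi\in C_c^\infty(Q).
\end{equation}
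Suppose in addition that $p_n\wto\overline p$ in $L^1_{\rm loc}(Q)$. The equation for $s_n$ gives $s_n\to s$ in $C_wL^a$, so $\psi_n\to\psi$ in $C(\overline Q)$. Lemma \ref{product} gives $s_nv_n\wto sv$ and $(\K s_n)v_n\wto(\K s)v$. Hence $\partial_ts+\divv(sv)=\overline q$, and $G_n\wto G$ in $L^2W^{1,a_*}(\Omega)$. The fields $\Lambda_n$ are bounded in $L^1$ and converge as distributions. By \eqref{strongm}, the right side of \eqref{identity} converges to the same expression for the limit fields, which satisfy the momentum equation with pressure $\overline p$. If $\overline p$ and $s$ satisfy the last hypothesis of Lemma \ref{flux}, we conclude that
\begin{equation}\label{evf}
\int_Q\phi\,(p_n-\nu\divv v_n)\,s_n\longrightarrow\int_Q\phi\,(\overline p-\nu\divv v)\,s .
\end{equation}

\emph{Independence.} Suppose that, for all $\Phi\in C_c^2([0,\infty[)$ and $\phi\in C_c^\infty(\Omega)$,
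\begin{equation}\label{BV}
t\mapsto\int_\Omega\Phi(\varrho_n)\phi\quad\text{is bounded in }BV(0,T).
\end{equation}
Lemma \ref{product} then applies to $\Phi(\varrho_n)$ and any polynomial in $z_n$. Hence the Young measure of $(\varrho_n,z_n)$ is a product $\mathfrak m\otimes\pi$ at almost every point of $Q$. At such a point we put
\[
P(r)=\int_\Sigma\mathscr P(r,z')\,d\pi(z')+\delta(r^2+r^\Gamma),
\]
with $\delta=0$ in the third limit. By Lemmas \ref{free} and \ref{change}, $P$ is strictly increasing and $r^\gamma\le C(1+P(r))$. For functions of $r$ we write $[\Phi]=\int\Phi\,d\mathfrak m$ and
\begin{align*}
\Cov(\Phi,\Psi)&=[\Phi\Psi]-[\Phi][\Psi]\\
&=\frac12\iint(\Phi(r)-\Phi(r'))(\Psi(r)-\Psi(r'))\,d\mathfrak m(r)\,d\mathfrak m(r').
\end{align*}
The covariance of two nondecreasing functions is nonnegative.

\emph{Renormalisation.} Extend $(\varrho,v)$ by $(\varrho^0,0)$ for $t<0$ and by zero outside $\Omega$. If $\varepsilon=0$, the continuity equation then holds in $\R^3\times]-\infty,T[$. We call $\varrho$ \emph{renormalised} if \eqref{renorm} holds there with $s=\varrho$ and $q=0$. By (T3), this is the case when $\delta>0$.

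Let $\Theta$ be smooth and concave, with $\Theta(r)=r$ for $r\le1$ and $\Theta(r)=2$ for $r\ge3$. For $\ell\in\mathbb N$ put
\[
\Theta_\ell(r)=\ell\,\Theta(r/\ell),\qquad L_\ell(r)=r\int_1^r\Theta_\ell(\tau)\,\tau^{-2}\,d\tau .
\]
The function $L_\ell$ is convex, equals $r\ln r$ for $r\le\ell$, is affine for $r\ge3\ell$, and satisfies $rL_\ell'-L_\ell=\Theta_\ell$. Up to a linear function, $L_\ell(\cdot+\tau)$ is admissible in \eqref{renorm} for $\tau>0$. We test with $T-t$ and let $\tau\to0$. Every renormalised $\varrho$ thus satisfies
\begin{equation}\label{entropy}
\int_QL_\ell(\varrho)+\int_Q(T-t)\,\Theta_\ell(\varrho)\divv v=T\int_\Omega L_\ell(\varrho^0).
\end{equation}

\subsection{Limit passage: removal of the artificial viscosity}
By \eqref{epsbound}, $\varepsilon_n\nabla\rho_n$ and $v_n\otimes e_n$ tend to zero in $L^1(Q)$. Take $s_n=\varrho_n$, $q_n=0$ and $a=6$. By \eqref{pressure} and \eqref{growth}, $\varrho_n$ is bounded in $L^{\Gamma+1}_{\rm loc}(Q)$ and $p_n$ in $L^{1+1/\Gamma}_{\rm loc}(Q)$. These exponents are conjugate, so \eqref{evf} holds.

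We have $\varrho_n\in L^2H^1$ and $\partial_t\varrho_n\in L^2(H^1)^*$. For $\Phi\in C^2$ with bounded second derivative and $\phi\in C^1(\overline\Omega)$, the chain rule gives
\begin{multline*}
\frac d{dt}\int_\Omega\Phi(\varrho_n)\phi=\int_\Omega\big(\Phi(\varrho_n)v_n+\Phi'(\varrho_n)e_n\big)\cdot\nabla\phi\\
-\int_\Omega\phi\,\Big(\big(\varrho_n\Phi'(\varrho_n)-\Phi(\varrho_n)\big)\divv v_n+\varepsilon_n\Phi''(\varrho_n)|\nabla\varrho_n|^2\Big).
\end{multline*}
Together with \eqref{epsbound}, this proves \eqref{BV}. Choosing $\phi=1$ and $\Phi=(r+\tau)\ln(r+\tau)$, and letting $\tau\to0$, we also get
\[
\int_Q\varrho_n\ln\varrho_n+\int_Q(T-t)\,\varrho_n\divv v_n\le T\int_\Omega\varrho^0\ln\varrho^0 .
\]
The limit $\varrho$ satisfies this relation with equality, by \eqref{entropy} with $\ell\to\infty$. Since $r\ln r$ is convex,
\[
\int_Q(T-t)\,(\overline{\varrho\divv v}-\varrho\divv v)\le0 .
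\]
On the other hand, $\int_Q\phi\,[rP]\le\liminf\int_Q\phi\,p_n\varrho_n$ for $\phi\ge0$, and $\overline p=[P]$. So \eqref{evf} gives
\[
0\le\Cov(P,r)\le\nu\,(\overline{\varrho\divv v}-\varrho\divv v)\quad\text{a.e. in }Q .
\]
Hence $\Cov(P,r)=0$. As $P$ is strictly increasing, $\mathfrak m$ is a Dirac mass. This proves \eqref{goal} and yields a weak solution to $(P_{0,\delta})$.

\subsection{Limit passage: removal of the artificial pressure}
Now $(\rho^0,v^0)$ denotes the original data again. Fix $a>3/\sigma$, with $\sigma$ from Proposition \ref{frac}. Each $\varrho_n$ is renormalised. Therefore \eqref{BV} holds, and for admissible $\Phi\ge0$ with $\Phi(0)=0$ we may take
\[
s_n=\Phi(\varrho_n),\qquad q_n=(\Phi(\varrho_n)-\varrho_n\Phi'(\varrho_n))\divv v_n .
\]

\emph{Step 1: The pressure.} For $\Phi=(1+\Theta_\ell)^{1/a}-1$ we have $|\Phi|+|r\Phi'|\le2(1+r)^{1/a}$. Thus \eqref{pressure} holds uniformly in $\ell$, and $p_n\varrho_n^{1/a}$ is bounded in $L^1_{\rm loc}(Q)$. By \eqref{growth}, $p_n$ is bounded in $L^{1+1/(a\Gamma)}_{\rm loc}(Q)$. The artificial pressure tends to zero in measure, hence in $L^1_{\rm loc}(Q)$. We now take $\Phi=\Theta_\ell$ in \eqref{evf} and obtain
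\begin{equation}\label{cov}
0\le\mathcal C_\ell:=\Cov(P,\Theta_\ell)=\nu\,\big(\overline{\Theta_\ell(\varrho)\divv v}-[\Theta_\ell]\divv v\big)\quad\text{a.e. in }Q .
\end{equation}
Note that $[P]=\overline p\in L^1(Q)$ by \eqref{uniform}.

\emph{Step 2: The limit is renormalised.} Extend $[\Theta_\ell]$ by $\Theta_\ell(\varrho^0)$ for $t<0$. In $\R^3\times]-\infty,T[$ we have
\[
\partial_t[\Theta_\ell]+\divv([\Theta_\ell]v)=\bar q_\ell:=\overline{(\Theta_\ell(\varrho)-\varrho\Theta_\ell'(\varrho))\divv v}\,.
\]
Let $\Phi\in C^1$ be constant on $[L,\infty[$. By (T3), \eqref{renorm} holds for $s=[\Theta_\ell]$ and $q=\bar q_\ell$. Since $[\Theta_\ell]\uparrow\varrho$, it suffices to show that $\int_{U}|\bar q_\ell|\to0$ as $\ell\to\infty$, where $U=U_\ell=Q\cap\{[\Theta_\ell]\le L\}$.

Put $Z=\int_U[\Theta_\ell^{\gamma+1}]$. We have $\Theta_\ell^{\gamma+1}\le C(1+P)\Theta_\ell$. By \eqref{cov}, H\"older's inequality and the $L^2$-bound for $\divv v_n$,
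\[
Z\le C\int_U\big((1+[P])[\Theta_\ell]+\mathcal C_\ell\big)\le CL+CZ^{1/(\gamma+1)} .
\]
So $Z$ is bounded independently of $\ell$. The function $\Theta_\ell-r\Theta_\ell'$ vanishes for $r\le\ell$ and lies between $0$ and $\Theta_\ell$. Its square is therefore at most $\ell^{1-\gamma}\Theta_\ell^{\gamma+1}$. Hence
\[
\int_U|\bar q_\ell|\le C\ell^{(1-\gamma)/2}Z^{1/2}\to0 .
\]

\emph{Step 3: Strong convergence.} By Step 2, \eqref{entropy} holds for $\varrho$ as well as for $\varrho_n$. We subtract, let $n\to\infty$, and use the convexity of $L_\ell$ and \eqref{cov}. With $W_\ell:=\Theta_\ell(\varrho)-[\Theta_\ell]$, the result is
\begin{equation}\label{final}
\int_Q(T-t)\,\mathcal C_\ell\le\nu\int_Q(T-t)\,W_\ell\divv v .
\end{equation}
Here $0\le W_\ell\le\varrho$, and $W_\ell\to0$ almost everywhere. We claim that $\sqrt{T-t}\,W_\ell$ is bounded in $L^2(Q)$. This is clear if $\gamma\ge2$. Otherwise (A6) holds, and $P-c_*(r-\min\{r,\varrho_*\})$ is nondecreasing by Lemma \ref{change}. Hence
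\[
\mathcal C_\ell\ge c_*\Cov(r,\Theta_\ell)-c_*\Cov(\min\{r,\varrho_*\},\Theta_\ell)\ge c_*\Cov(r,\Theta_\ell)-c_*\varrho_*\varrho .
\]
Since $[r]=\varrho$ and $0\le\Theta_\ell'\le1$,
\[
\Cov(r,\Theta_\ell)=\big[(r-\varrho)(\Theta_\ell(r)-\Theta_\ell(\varrho))\big]\ge\big[(\Theta_\ell(r)-\Theta_\ell(\varrho))^2\big]\ge W_\ell^2 .
\]
We insert these inequalities into \eqref{final}, and the claim follows from Young's inequality.

Consequently $\sqrt{T-t}\,W_\ell\wto0$ in $L^2(Q)$, and the right side of \eqref{final} tends to zero. The function $\Theta_{\ell+1}-\Theta_\ell$ is nondecreasing, so $0\le\mathcal C_\ell\le\mathcal C_{\ell+1}$. Therefore $\mathcal C_\ell=0$ for all $\ell$. Since $P$ is strictly increasing and $\Theta_\ell(r)=r$ for $r\le\ell$, the measure $\mathfrak m$ is a Dirac mass.

This proves \eqref{goal}, so the limit is a weak solution to $(P)$. The regularity of $J$ and $z$ follows from Lemma \ref{bounds}. The proof of Theorem \ref{MAIN} is complete.\qed

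\section{Proof of weak-strong uniqueness}\label{unique}

We use the relative energy method; see \cite{FJN} for a single fluid and \cite{D2} for ideal mixtures. In this section a bar marks the quantities of the strong solution. Put $u=v-\bar v$, $\bar\zeta=\nabla\bar\mu-b$, $\bar D=\partial_t+\bar v\cdot\nabla$, and
\[
H=h(\rho)-\bar\mu\cdot\rho+\bar p,\qquad\mathcal E(t)=\int_\Omega\tfrac12\varrho|u|^2+H .
\]
Choose $r_0>0$ such that the closed $r_0$-neighbourhood $\mathcal N$ of the range of $\bar\rho$ lies in $\R^N_+$. Call a point of $Q$ \emph{near} if $|\rho-\bar\rho|\le r_0$, and \emph{far} otherwise. By Lemma \ref{free},
\begin{equation}\label{coercive}
H\ge c|\rho-\bar\rho|^2\ \text{ at near points},\qquad H\ge c(1+p+\varrho)\ \text{ at far points}.
\end{equation}

We test \eqref{mass} with $\bar\mu_i-\frac12|\bar v|^2$ and \eqref{mom} with $\bar v$. The latter is allowed because $|\bar v|\le C\operatorname{dist}(x,\partial\Omega)$, so that $\bar v$ can be cut off near $\partial\Omega$ with bounded gradients. We subtract both identities from \eqref{energy}, and we use
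\[
\frac d{dt}\int_\Omega\bar p=\int_\Omega\bar\rho\cdot\bar D\bar\mu+\bar p\divv\bar v,\qquad\sum_i\bar\rho_i(\bar D\bar v+\bar\zeta^i)=\divv\Sv(\nabla\bar v).
\]
For almost all $t$, this gives
\begin{multline}\label{rel}
\mathcal E(t)+\int_{Q_t}\Sv(\nabla u):\nabla u+\D+J:\bar\zeta
\le-\int_{Q_t}\Big((p-\bar p)\divv\bar v+(\rho-\bar\rho)\cdot\bar D\bar\mu\Big)\\
-\int_{Q_t}\Big(\varrho\,u\cdot(u\cdot\nabla)\bar v+\sum_i(\rho_i-\bar\rho_i)(\bar D\bar v+\bar\zeta^i)\cdot u\Big).
\end{multline}
By \eqref{coercive}, $|\rho-\bar\rho||u|\le\tau|u|^2+C_\tau(H+\varrho|u|^2)$ for every $\tau>0$. By Poincar\'e's inequality, the modulus of the last integral is thus at most $\frac12\int_{Q_t}\Sv(\nabla u):\nabla u+C\int_0^t\mathcal E$.

For the first integral on the right, the mass balances give
\[
\bar D\bar\mu=-\nabla_\rho\hat p(\bar\rho)\divv\bar v-D^2h(\bar\rho)\divv\bar J .
\]
Taylor's formula and \eqref{coercive} show that $p-\bar p-\nabla_\rho\hat p(\bar\rho)\cdot(\rho-\bar\rho)=O(H)$. Choose $\Psi\in C^1(\R^N;\R^N)$ with $\Psi_i(z)=(\ln z_i)/m_i$ in a neighbourhood of $\hat z(\mathcal N)$. At near points, $\Psi(z)-\nabla_\rho h(\rho)$ is parallel to $1^N$, and hence orthogonal to $\divv\bar J$. At far points, $\Psi(z)$ is bounded. In both cases
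\[
D^2h(\bar\rho)(\rho-\bar\rho)\cdot\divv\bar J=(\Psi(z)-\bar\mu)\cdot\divv\bar J+O(H).
\]
We integrate by parts, using $\bar J^i\cdot\mathrm n=0$. Then \eqref{rel} becomes
\[
\mathcal E(t)+\int_{Q_t}\mathcal I\le C\int_0^t\mathcal E,\qquad\mathcal I:=\D+J:\bar\zeta+\nabla(\Psi(z)-\bar\mu):\bar J .
\]

At near points,
\[
\mathcal I=M(\rho)(\zeta-\bar\zeta):(\zeta-\bar\zeta)+(M(\rho)-M(\bar\rho))\bar\zeta:(\zeta-\bar\zeta).
\]
On $\mathcal N$, the matrix $M$ is Lipschitz continuous, has range $\{1^N\}^\perp$, and is uniformly positive on this subspace. Hence $\mathcal I\ge-C|\rho-\bar\rho|^2$. At far points, which include the vacuum, \eqref{pointwise} and Young's inequality give
\[
\mathcal I\ge\D-C(1+|J|+|\nabla z|)\ge-C(1+p).
\]
Thus $\mathcal I\ge-CH$ almost everywhere, and Gronwall's lemma yields $\mathcal E=0$. So $\rho=\bar\rho$ and $v=\bar v$. By \eqref{MSweak}, $z=\hat z(\bar\rho)$ and $J=\bar J$. This proves Theorem \ref{WSU}.\qed

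\end{document}
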